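\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\mathbin{\text{---}}}
\DeclareMathOperator{\nul}{null}

\newcommand{\bdown}[1]{%
\begin{tikzpicture}[baseline=-.5ex,scale=.55,thick]
\pgfmathsetmacro{\rad}{.2*#1+.3}
\pgfmathsetmacro{\cen}{.2*#1+.2}
\draw (\cen+\rad,0) arc[start angle=0,end angle=180,x radius=\rad,y radius=.35];
\foreach \x in {1,...,#1}{
 \draw[white,line width=3pt] (.4*\x,-1.1)--(.4*\x,1.1);
 \draw (.4*\x,-1.1)--(.4*\x,1.1);}
\draw[white,line width=3pt] (\cen-\rad,0) arc[start angle=180,end angle=360,x radius=\rad,y radius=.35];
\draw (\cen-\rad,0) arc[start angle=180,end angle=360,x radius=\rad,y radius=.35];
\node at (-.3,.7) {$\scriptstyle -1$};
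\end{tikzpicture}
$\leftrightarrow$
\begin{tikzpicture}[baseline=-.5ex,scale=.55,thick]
\foreach \x in {1,...,#1}{\draw (.4*\x,-1.1)--(.4*\x,1.1);}
\draw[fill=white] (.1,-.4) rectangle (.4*#1+.3,.4);
\node at (.2*#1+.2,0) {$\scriptstyle +1$};
\end{tikzpicture}}

\title{A smallest set of local moves for Kirby calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that three local moves connect any two surgery presentations of the same oriented 3-manifold, and that two local moves, however complicated, do not suffice for any 3-manifold. The three moves are blow-ups. We also determine all the sets of Fenn--Rourke moves that generate Kirby calculus.
\end{abstract}

\maketitle

A \emph{framed link} $L\subset S^3$ is a link with a parallel curve, or equivalently an integer, attached to each component. Surgery along $L$ yields a closed oriented 3-manifold $N$, and we say that $L$ \emph{represents} $N$. Links are taken up to isotopy, and manifolds up to orientation-preserving diffeomorphism. Lickorish and Wallace \cite{Li, Wa} proved that every closed connected oriented 3-manifold is represented by some framed link.

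Two classical operations on $L$ leave $N$ unchanged. A \emph{handle-slide} over a component $K$ replaces another component by a band sum of it with the parallel curve of $K$. For the second operation, let $D$ be a disc whose boundary misses $L$ and whose interior meets $L$ transversely in $n\geqslant 0$ points, the \emph{strands} of $D$. Write $\tau_D$ for the right-handed full twist of these strands, framings included. The \emph{blow-up} along $D$ with sign $\eps=\pm1$ applies $\tau_D^{\eps}$ to $L$ and adds the component $\partial D$ with framing $\eps$. Its inverse is a \emph{blow-down}. We denote this move, in either direction, by $B_n^\eps$.

By Kirby's theorem \cite{Ki}, two framed links representing the same manifold are connected by handle-slides and the moves $B_0^\pm$. By the theorem of Fenn and Rourke \cite{FR}, they are connected by the moves $B_n^\pm$ with $n\geqslant 0$. Reshetikhin and Turaev \cite{RT} observed that for one of the two signs only $n=0$ is needed.

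A \emph{local move} is a pair of framed tangles $T,T'$ in an oriented ball, with the same framed endpoints, such that replacing $T$ by $T'$ inside a link never changes the manifold represented. Martelli \cite{Ma} proved that finitely many local moves suffice. His list consists of the moves $B_n^\pm$ with $n\leqslant 2$ and two special handle-slides, and he deduced that the moves $B_n^\pm$ with $n\leqslant 5$ are also enough. His calculus has since been translated to plane graphs \cite{LH} and extended to manifolds with boundary \cite{FGOP}.

One may then ask, as Polyak \cite{Po} did for Reidemeister moves, how many local moves are really needed. We count a move and its inverse as one, and its mirror image separately. The answer is three. The moves in Fig.~\ref{three:fig} suffice (Theorem~\ref{three:teo}), and no two local moves of any kind suffice, even for a single manifold (Theorem~\ref{two:teo}). We then find all the sets of moves $B_n^\eps$ that suffice (Theorem~\ref{all:teo}).

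\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[baseline=-.5ex,scale=.55,thick]
\draw (0,0) ellipse[x radius=.7,y radius=.35];
\node at (-.6,.7) {$\scriptstyle +1$};
\end{tikzpicture}
$\leftrightarrow\ \emptyset$
\qquad \bdown{3} \qquad \bdown{4}
\end{center}
\caption{The moves $B_0^+$, $B_3^-$ and $B_4^-$. A box denotes a right-handed full twist of framed strands.}
\label{three:fig}
\end{figure}

We say that a set of moves \emph{generates} another move if any two non-empty links related by that move are connected, through non-empty links, by moves in the set. We use the following standard facts; see \cite[Chapter 5]{GS} for background.

\begin{itemize}
\item[(F1)] The blow-down of a $\pm1$-framed unknot $K$ is the image of the other components in the sphere obtained by surgery on $K$. It is therefore unaffected by handle-slides over $K$, and independent of the spanning disc.
\item[(F2)] The move $B_{n+2}^\eps$ generates $B_n^\eps$, since we can push a finger of some strand through the disc.
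\item[(F3)] Let a component $K$ with framing $f$ bound a disc $\Delta$. The $j\geqslant 0$ strands of a subdisc $D\subset\Delta$ form a \emph{bunch} $t$, which we treat as one thick framed strand clasping $K$. For either sign $\eps$, we can \emph{blow up the clasp}:
\[
\overset{f}{K}\cl t \qquad\rightsquigarrow\qquad \overset{f+\eps}{K}\cl\overset{\eps}{u}\cl \tau_D^\eps\, t .
\]
Dashes denote clasps and the labels are framings. This is a move $B_{j+1}^\eps$, supported near $D$ and an arc in $\Delta$ joining $D$ to $K$. Afterwards $K$ bounds a disc in which the $j$ strands of $t$ are replaced by one strand of the new unknot $u$.
\end{itemize}

\begin{teo}\label{three:teo}
Any two framed links representing the same 3-manifold are connected by the three moves $B_0^+$, $B_3^-$ and $B_4^-$.
\end{teo}
\begin{proof}
Let $U$ denote a split unknot with framing $+1$. By adding $U$ at the start of a Fenn--Rourke sequence and removing it at the end, we may suppose that all links in between are non-empty. So it is enough to generate every $B_n^\eps$.

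Let $K$ be a component with framing $f$ that bounds a disc $\Delta$ with $n$ strands. Denote by $\Sigma(f,n)$ any handle-slide over such a $K$ whose band follows an arc meeting $\Delta$ only at its endpoint on $K$. We have three rules.
\begin{itemize}
\item[(a)] $B_n^\eps$ and $B_{n+1}^\eps$ generate $\Sigma(\eps,n)$.
\item[(b)] $B_n^\eps$ and $\Sigma(\eps,n)$ generate $B_{n+1}^\eps$.
\item[(c)] For $0\leqslant j\leqslant n$, the moves $B_{j+1}^\eps$, $B_{j+2}^\eps$ and $\Sigma(f+\eps,n-j+1)$ generate $\Sigma(f,n)$.
\end{itemize}
For (a), note that $\Delta$ has $n$ strands before the slide and $n+1$ after it, and that the two blow-downs of $K$ agree by (F1). Rule (b) is the usual description of a blow-up by handle-slides: blow up on $n$ of the strands, then slide the last one over the new component.

For (c), blow up the clasp between $K$ and a bunch of $j$ strands, away from the band. The disc of this blow-up has $j+1$ strands before the slide. It has $j+2$ strands after the slide, because it also meets the parallel curve of $K$ once. We blow up both links along it. The twist is a diffeomorphism of the complement of the new component, so the two resulting links still differ by a slide over $K$ along the same band. By (F3) this slide is a $\Sigma(f+\eps,n-j+1)$.

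We now apply the rules. By (F2) we have $B_n^-$ for all $n\leqslant 4$, so (a) gives $\Sigma(-1,1)$ and $\Sigma(-1,2)$. Rule (c) with $\eps=-1$ and $j=1$ gives $\Sigma(f,1)$ and $\Sigma(f,2)$ for all $f\geqslant -1$. With $\eps=-1$ and $j=0$ it then gives $\Sigma(1,0)$. Starting from $B_0^+$, rule (b) yields $B_1^+$, $B_2^+$ and $B_3^+$.

We can therefore use (c) with $\eps=1$ and $j=1$, and we get $\Sigma(f,1)$ for every $f\in\Z$. Rule (c) with $\eps=-1$ and $j=2$ derives $\Sigma(f,n)$ from $\Sigma(f-1,n-1)$ when $n\geqslant 2$. So we have $\Sigma(f,n)$ for all $f$ and all $n\geqslant 1$, and (b) gives every $B_n^\eps$.
\end{proof}

To bound the number of moves from below we attach to each move a vector that records how some numerical invariants change. Kegel, Stenhede and V\'ertesi \cite{KSV} use such vectors to prove that their contact Kirby moves are independent. Here we need a vector for an arbitrary local move.

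Orient $L$ and let $A=(a_{ij})$ be its linking matrix. Let $b_+$ and $b_-$ be the numbers of positive and negative eigenvalues of $A$, and let $\lambda\in\Z/4$ be the sum of all its entries. Reversing the $i$-th component changes this sum by $-4\sum_{j\neq i}a_{ij}$. Hence
\[
I(L)=(b_+,b_-,\lambda)\in\Z^2\oplus\Z/4
\]
does not depend on the orientation. A blow-up $B_n^\eps$ along $D$ transforms $A$ into
\begin{equation}\label{matrix:eqn}
(A\oplus 0)+\eps\, vv^{\mathsf T},\qquad v=(k_1,\ldots,k_r,\eps),
\end{equation}
where $k_i$ is the linking number of $\partial D$ with the $i$-th component. Note that $\sum v_i\equiv n+1 \pmod 2$. The change of $I$ thus depends only on the sign $\eps$ and on the parity of $n$, which together we call the \emph{type} of the blow-up:
\begin{equation}\label{types:eqn}
\begin{array}{c|cc}
 & n\text{ odd} & n\text{ even}\\ \hline
\eps=+1 & (1,0,0) & (1,0,1)\\
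\eps=-1 & (0,1,0) & (0,1,-1)
\end{array}
\end{equation}

\begin{teo}\label{two:teo}
Let $N$ be any closed connected oriented 3-manifold. Modulo any two local moves, the non-empty framed links representing $N$ fall into at least four equivalence classes.
\end{teo}
\begin{proof}
We claim that a local move $(T,T')$ changes $I$ by a vector that does not depend on the link to which it is applied.

The theorem follows from the claim. Let $\Gamma$ be the quotient of $\Z^2\oplus\Z/4$ by the vectors of the two moves. If their projections to $\Z^2$ are independent then $\Z/4$ injects into $\Gamma$, and otherwise $\Gamma$ is infinite. The vectors in \eqref{types:eqn} generate $\Z^2\oplus\Z/4$ as a group, so the semigroup they generate in $\Gamma$ is either infinite or all of $\Gamma$. Hence the image of $I$ in $\Gamma$, which both moves preserve, takes at least four values on the iterated blow-ups of any link.

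We turn to the claim. Let $T$ and $T'$ have $n$ arcs each. For every framed tangle $X$ in the complementary ball, the linking matrices of $T\cup X$ and $T'\cup X$ have the same nullity, namely the first Betti number of the manifold represented. This is all we shall use. Let $d$ and $d'$ be the nullities of the linking matrices of the closed components of $T$ and of $T'$.

\emph{The arcs of $T$ and $T'$ join the same pairs of endpoints.} Let $X$ consist of $n$ arcs that pair the endpoints as $T$ does, each with a $0$-framed meridian. A component with a $0$-framed meridian splits off the linking form together with that meridian, and each further such meridian adds one to the nullity. So the nullity is $d$ for $T\cup X$. For $T'\cup X$ it is $d'+n-k$, where $k\leqslant n$ is the number of components that cross the boundary of the ball. Therefore $d\geqslant d'$. By symmetry $d=d'$, so $k=n$ and the two pairings agree.

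Orient corresponding arcs of $T$ and $T'$ in the same way, and the closed components arbitrarily. Draw the tangles with the blackboard framing. Assign variables $x\in\Q^n$ to the arcs, and variables $y$ and $y'$ to the closed components of $T$ and $T'$. Let $Q(x,y)$ be the sum, over the crossings of $T$, of the sign of the crossing times the product of the variables of its two strands. Define $Q'(x,y')$ likewise. For any $X$, the linking matrices of $T\cup X$ and $T'\cup X$ are those of the quadratic forms
\[
Q(Pz,y)+R(z)\qquad\text{and}\qquad Q'(Pz,y')+R(z).
\]
Here $z$ lists the variables of the components not contained in the ball, $R$ collects the crossings of $X$, and each row of the matrix $P$ has a single non-zero entry, equal to $\pm1$. Since the pairings agree, $P$ and $R$ are the same in both forms. Fix a tangle $X_0$ made of $n$ arcs with the same pairing as $T$, oriented so that $P$ is the identity.

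\emph{The change of $\lambda$ is constant.} It equals $Q'(x,\mathbf 1)-Q(x,\mathbf 1)$ modulo $4$, where $\mathbf 1=(1,\ldots,1)$ and $x=P\mathbf 1\in\{\pm1\}^n$. This is also the change of $\lambda$ from $T\cup X_0$ to $T'\cup X_0$, computed with the orientation given by $x$. It is therefore independent of $x$.

\emph{The change of $b_++b_-$ is constant.} As the nullity is preserved, it equals the change in the number of closed components of the tangle.

\emph{The change of the signature $\sigma=b_+-b_-$ is constant.} By completing squares in $y$ we write
\[
Q=Q_0(y_0)+\langle y_1,Cx\rangle+G(x),
\]
where $Q_0$ is non-degenerate, $y_1\in\Q^d$, the map $C$ is linear and $G$ is a quadratic form. Put $W=\ker C$, and define $Q_0'$, $G'$, $W'$ in the same way from $Q'$. After splitting off hyperbolic planes we find
\begin{equation}\label{sign:eqn}
\sigma(T\cup X)=\sigma(Q_0)+\sigma\big((G\circ P+R)|_{P^{-1}W}\big).
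\end{equation}
For $X=X_0$ the same splitting shows that the nullity is $d-n+\dim W+\nul\big((G+R)|_W\big)$. Since $d=d'$, we get
\begin{equation}\label{null:eqn}
\dim W+\nul\big((G+R)|_W\big)=\dim W'+\nul\big((G'+R)|_{W'}\big).
\end{equation}
We may add to $X_0$ some knots with pairwise linking number zero, each with an arbitrary framing $f\neq0$ and an arbitrary vector $w\in\Z^n$ of linking numbers with the $n$ components through $X_0$. For the nullity, adding such a knot amounts to subtracting $\langle w,x\rangle^2/f$ from $R$. Every rational quadratic form is a sum of forms of this kind, so \eqref{null:eqn} holds for every rational quadratic form $R$ on $\Q^n$.

The left side of \eqref{null:eqn} is maximal exactly when $R=-G$ on $W$, and the right side exactly when $R=-G'$ on $W'$. These two affine spaces of forms must coincide. In particular the same quadratic forms vanish on $W$ and on $W'$, so $W=W'$, and then $G=G'$ on $W$. By \eqref{sign:eqn} the signature always changes by $\sigma(Q_0')-\sigma(Q_0)$. This proves the claim.
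\end{proof}

The triple in Theorem~\ref{three:teo} is not the only one. Call a set of moves \emph{complete} if it connects any two non-empty framed links that represent the same 3-manifold. (A complete set of blow-ups also reaches the empty link precisely when it contains $B_0^+$ or $B_0^-$.)

\begin{teo}\label{all:teo}
A set $S$ of moves $B_n^\eps$ is complete if and only if it contains
\begin{itemize}
\item[(i)] moves of at least three of the four types,
\item[(ii)] a move with $n\geqslant 2$ even and a move with $n\geqslant 3$ odd, and
\item[(iii)] a move with $n\geqslant 4$.
\end{itemize}
If \textup{(i)} or \textup{(ii)} fails, then every $N$ is represented by two non-empty links that $S$ does not connect. If \textup{(iii)} fails, the same holds for every $N$ with $\dim H_1(N;\Z/2)\geqslant 4$.
\end{teo}

The proof of Theorem~\ref{three:teo} does not extend directly, because rule (c) needs two consecutive blow-ups of the same sign. We produce them with two lemmas.

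\begin{lemma}\label{transfer:lemma}
Let a $0$-framed component $m$ of $L$ bound a disc. Suppose that its strands are divided into two bunches by disjoint subdiscs $D_1$ and $D_2$, with $i\geqslant0$ and $j\geqslant0$ strands. Write $\tau_1,\tau_2$ for the twists along $D_1,D_2$. For either sign $\eps$, the moves $B_{i+1}^\eps$ and $B_{j+1}^\eps$ connect $L$ to $\tau_1^{-1}\tau_2L$ and to $\tau_1\tau_2^{-1}L$.
\end{lemma}
\begin{proof}
Draw $m$ as a horizontal circle around two vertical bunches $t_1,t_2$, and blow up the clasp between $m$ and $t_2$. We get a chain
\[
t_1\cl\overset{\eps}{m}\cl\overset{\eps}{u}\cl\tau_2^\eps\, t_2 .
\]
Apart from the twisting inside the bunches, this picture is symmetric under the half-turn about a vertical axis that exchanges them. So it is also obtained from $\tau_1^{-\eps}\tau_2^{\eps}L$ by blowing up the clasp with the first bunch. This connects $L$ to $\tau_1^{-\eps}\tau_2^\eps L$. For the opposite twists, start from $\tau_1^{\eps}\tau_2^{-\eps}L$.
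\end{proof}

A \emph{cancellation} deletes an arbitrary component $J$ together with a $0$-framed meridian $m$ of it.

\begin{lemma}\label{cancel:lemma}
A set $S$ that satisfies \textup{(i)} and \textup{(ii)} generates all cancellations. Moreover, $B_3^+$ and $B_2^-$ generate the removal of four copies of $U$.
\end{lemma}
\begin{proof}
By (ii) and (F2) we have $B_1^a$, $B_3^a$, $B_0^b$ and $B_2^b$ for some signs $a,b$. Up to mirroring we suppose that $b=-1$. By (i) and (F2) we also have $B_0^+$ or $B_1^{-a}$. Let the link be $L\cup J\cup m$, with $L$ non-empty.

We first show that $B_3^a$ and $B_2^-$ allow us to change any crossing between $J$ and a strand $c$ of $L\cup J$, at the sole cost of altering the framing of $J$. Up to framings, the crossing change is a left-handed twist $\tau_1^{-1}$ along a suitable small disc $D_1$ that meets $J$ and $c$ once each. Bend $c$ so that, just after crossing $D_1$, it turns back and crosses the plane of $D_1$ at a point $p$ outside $D_1$. Enlarge $D_1$ to a disc $\Delta$ whose only further strand is at $p$. Then $\partial\Delta$ is isotopic to a meridian of $J$, and we take $m=\partial\Delta$. It is still a meridian after the twist, since the twist can be pushed to the side of $\Delta$ opposite to the bend.

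If $a=-1$, let $D_2$ be a small disc around $p$ and apply Lemma~\ref{transfer:lemma} with $(i,j)=(2,1)$. The twist $\tau_1^{-1}$ changes the crossing. If $c\subset L$, the twist $\tau_2$ restores the framing of $c$.

If $a=+1$, we attach to $m$ a tail of two unknots, a device borrowed from \cite{Ma}. We use $B_1^+$, then $B_2^-$ on the new clasp, and then Lemma~\ref{transfer:lemma} at $m$ with $(i,j)=(1,1)$:
\[
\overset{f}{J}\cl\overset{0}{m}
\quad\rightsquigarrow\quad
\overset{f}{J}\cl\overset{1}{m}\cl\overset{1}{m'}
\quad\rightsquigarrow\quad
\overset{f}{J}\cl\overset{0}{m}\cl\overset{-1}{u}\cl\overset{0}{m'}
\quad\rightsquigarrow\quad
\overset{f-1}{J}\cl\overset{0}{m}\cl\overset{0}{u}\cl\overset{0}{m'} .
\]
Now $u$ is a small meridian of $m$, and $\Delta$ has four strands. Join $p$ to the point $u\cap\Delta$ by an arc in $\Delta\setminus D_1$ that meets the small disc bounded by $u$ only at its endpoint. Let $D_2$ be a thin neighborhood of this arc in $\Delta$. Lemma~\ref{transfer:lemma} with $(i,j)=(2,2)$ allows us to apply $\tau_1^{-1}\tau_2$.

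The twist $\tau_2$ makes $c$ clasp $u$. So $u$ now has framing $+1$ and bounds a disc with the three strands $m$, $c$, $m'$. We blow down $u$ by $B_3^+$. Then $m'$ has framing $-1$ and encircles $m$ and $c$, and we blow it down by $B_2^-$. The twists of these two blow-downs cancel, so their total effect is to erase $u$ and $m'$. Once $u$ is erased, $\tau_2$ is just a twist of the framing of $c$, as in the previous case. The crossing has been changed. We record that \emph{if $a=+1$ and $c\subset L$, the framing of $J$ has decreased by $2$}.

By crossing changes we turn $J$ into an unknot split from $L$. The link becomes $L\sqcup H_g$ for some $g$, where $H_g$ is the Hopf link with framings $g$ and $0$. It remains to remove $H_g$.

Suppose that we have $B_1^-$. Then Lemma~\ref{transfer:lemma} with $(i,j)=(0,1)$ changes $g$ at will. By (i) there is a sign $\eps$ for which we have both $B_1^\eps$ and $B_0^{-\eps}$, and these two blow-downs remove $H_\eps$.

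In the remaining case $a=+1$ and we have $B_0^+$. We omit $L$ from the notation, and write $\sim$ for the equivalence generated by $B_3^+$ and $B_2^-$ alone. Let $(f_1,\ldots,f_r)$ be the linear chain of unknots with the given framings. Two blow-downs give $H_1\sim\emptyset$. By changing a crossing with $L$ and changing it back we get $H_g\sim H_{g-4}$. By changing a crossing in the middle clasp, with the third component in the role of $J$, we get
\[
(g,0,h+2,0)\sim H_g\sqcup H_h .
\]
Lemma~\ref{transfer:lemma} at the second component of this chain gives $H_g\sqcup H_h\sim H_{g+1}\sqcup H_{h-1}$, and hence
\[
H_g\sqcup H_h\sim H_{g+h-1}\sqcup H_1\sim H_{g+h-1}.
\]
Finally, one blow-up $B_1^+$ and two blow-ups $B_2^-$ give
\[
U=(1)\sim(2,1)\sim(1,-1,0)\sim(0,-1,-2,0).
\]
A crossing change in the middle clasp turns the last chain into $H_{-1}\sqcup H_{-4}\sim H_{-6}\sim H_2$. Therefore $k$ copies of $U$ are equivalent to $H_{k+1}$. Since $H_g$ depends only on $g$ modulo $4$, the move $B_0^+$ now removes every $H_g$. Moreover four copies of $U$ are equivalent to $H_5\sim H_1\sim\emptyset$, which proves the second assertion.
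\end{proof}

\begin{proof}[Proof of Theorem~\ref{all:teo}]
Suppose that (i), (ii) and (iii) hold. Cancellations and $B_{n+1}^\eps$ generate $B_n^\eps$, as follows. Given a disc $D$ with $n$ strands, create a small Hopf link $J\cup m$ such that $J$ meets $D$ once and its $0$-framed meridian $m$ lies away from $D$. Blow up along $D$, and then cancel $J$ and $m$.

By Lemma~\ref{cancel:lemma} we can therefore lower the number of strands of any move of $S$ by any amount. By (iii) we get $B_3^\eps$ and $B_4^\eps$ for some $\eps$. By (i) both signs occur in $S$, so we get $B_0^{-\eps}$. The proof of Theorem~\ref{three:teo}, or its mirror image, shows that $S$ is complete.

We turn to necessity. Fix a non-empty link $L$ representing $N$.

\emph{Condition \textup{(i)}.} If it fails, the moves of $S$ involve at most two of the vectors in \eqref{types:eqn}, and we conclude as in Theorem~\ref{two:teo}.

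\emph{Condition \textup{(ii)}.} For a component $K=K_i$ of a framed link, put
\[
p(K)=\sum_{j\neq i}a_{ij},\qquad q(K)=\sum_j a_{ij}\qquad\text{in }\Z/2 .
\]
By \eqref{matrix:eqn}, a blow-up with $n$ even preserves $p$ on the old components and creates a component with $p=0$. A blow-up with $n$ odd does the same for $q$.

Let $E(K)$ be the manifold obtained by drilling out $K$ and performing surgery on all the other components. Blow-ups do not change $E(K)$ on old components. The component $u$ created by $B_0^\pm$ has $E(u)\cong E_0=N\#(D^2\times S^1)$. The component $u$ created by $B_1^\pm$ on a strand of $K$ has $E(u)\cong E(K)$, because a meridian of $K$ is isotopic to the core of the surgery torus of $K$. In the latter move $p(u)=1$, the value $p(K)$ changes, and the other values of $p$ do not.

Choose a knot $J$ such that the connected sum $E$ of $N$ with the exterior of $J$ differs from $E_0$ and from $E(K)$ for all $K\subset L$. By uniqueness of prime decompositions, all but finitely many torus knots will do. Let $L'$ be the split union of $L$ and $J\cup m$, where $J$ has any framing and $m$ is a $0$-framed meridian. Then $L'$ represents $N$. We have $E(m)\cong E$ and $p(m)=q(m)=1$, while $E(J)\cong E_0$ by the light bulb trick.

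If $S$ has no move with $n\geqslant2$ even, it preserves the number of components with $E(K)\cong E$ and $q(K)=1$. If $S$ has no move with $n\geqslant 3$ odd, it preserves the parity of the number of components with $E(K)\cong E$ and $p(K)=1$. Both numbers are $0$ for $L$ and $1$ for $L'$.

\emph{Condition \textup{(iii)}.} Let $x_i\in H_1(N;\Z/2)$ be the class of the meridian of $K_i$, and put
\[
\varphi(L)=\sum_{x_i\neq0}a_{ii}+\sum_{\substack{i<j,\ x_i\neq x_j\\ x_i,x_j\neq0}}a_{ij}\ \in\Z/2 .
\]
A blow-up preserves the classes of the old meridians, and the last row of \eqref{matrix:eqn} gives the relation $\sum v_ix_i=0$. Let $Z$ be the set of non-zero $h\in H_1(N;\Z/2)$ for which $\sum_{x_i=h}v_i$ is odd, and let $\nu=|Z|$. By \eqref{matrix:eqn} the blow-up changes $\varphi$ by
\[
\nu+\binom{\nu}{2}=\binom{\nu+1}{2}.
\]
We have $\nu\leqslant n+1$. The elements of $Z$ are distinct, non-zero, and add up to zero, so $\nu\neq1,2$. If $n\leqslant 3$ then $\nu\in\{0,3,4\}$, and $\varphi$ is preserved.

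If $\dim H_1(N;\Z/2)\geqslant4$, then $L$ has four components with independent meridians. A blow-up on one strand of each has $\nu=5$, and so it changes $\varphi$.
\end{proof}

Thus every complete set of blow-ups contains a complete triple. Up to adding pairs of strands there are sixteen such triples: choose signs $a,b$, take $\{B_3^a,B_4^b\}$ or $\{B_5^a,B_2^b\}$, and add $B_1^{-a}$ or $B_0^{-b}$. If one prefers to count a move and its mirror image as one, the least size of a complete set of local moves is two: $B_3^\pm$ and $B_4^\pm$ form a complete set, and one move does not by Theorem~\ref{two:teo}.

For a fixed manifold, Theorem~\ref{all:teo} leaves one case open. We do not know whether (iii) is needed to connect the links representing a given $N$ with $\dim H_1(N;\Z/2)\leqslant3$, for instance $N=S^3$.

The number four in Theorem~\ref{two:teo} is attained, for all manifolds at once.

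\begin{cor}
Two non-empty framed links are connected by $B_3^+$ and $B_4^-$ if and only if they represent the same 3-manifold and have the same $\lambda+b_-\in\Z/4$. These two moves leave exactly four classes of non-empty links for every $N$.
\end{cor}
\begin{proof}
By \eqref{types:eqn} both moves preserve $\lambda+b_-$, and adding $U$ increases it by one. Conversely, let $L$ and $L'$ represent the same manifold. By Theorem~\ref{all:teo} they are connected by $B_0^+$, $B_3^+$ and $B_4^-$. We make all the blow-ups $B_0^+$ at the start and omit all the blow-downs $B_0^+$. Then $B_3^+$ and $B_4^-$ connect $L$ with $k$ copies of $U$ to $L'$ with $k'$ copies of $U$, for some $k,k'$.

If $L$ and $L'$ have the same $\lambda+b_-$, then $k\equiv k'\pmod 4$. By adding more copies of $U$ throughout we make both numbers multiples of four. We then remove all the copies using (F2) and Lemma~\ref{cancel:lemma}.
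\end{proof}

Finally, all the blow-ups may be made before all the blow-downs.

\begin{cor}
Let $L$ and $L'$ represent the same 3-manifold. There is a framed link that is obtained from each of them by blow-ups $B_0^+$, $B_3^-$ and $B_4^-$, with no blow-downs.
\end{cor}
\begin{proof}
Take a sequence given by Theorem~\ref{three:teo}, and suppose that a blow-down from $M_1$ to $M$ is followed by a blow-up from $M$ to $M_2$. Then $M_1$ and $M_2$ are blow-ups of $M$ along discs $D_1$ and $D_2$. Shrink each disc to a thin neighborhood of a tree that contains its intersections with $M$. By general position, an isotopy that preserves $M$ makes the two discs disjoint. The blow-up of $M$ along both discs is then a blow-up of $M_1$ and of $M_2$. This exchanges the order of the two moves without altering their signs or their numbers of strands. After finitely many exchanges all the blow-ups come first.
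\end{proof}

\end{document}
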